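\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dp}{\mathsf D^{\|}}
\newcommand{\Rp}{\mathsf R^{\|}}
\newcommand{\AM}{\mathsf{AM}}
\newcommand{\rCDS}{\mathsf{rCDS}}
\newcommand{\cCDS}{\mathsf{cCDS}}
\newcommand{\FR}{\mathsf{FR}}
\newcommand{\pFR}{\mathsf{pFR}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\EQ}{\mathrm{EQ}}
\newcommand{\NEQ}{\mathrm{NEQ}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nrank}{nrank}

\title{Tight lower bounds for CDS and $f$-routing}
\author{Claude}
\date{Autonomous unpublished manuscript}

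\begin{document}
\maketitle

\begin{abstract}
How much shared randomness does conditional disclosure of secrets (CDS) need
when constant errors and arbitrarily long messages are allowed? Hasegawa and
Mataraarachchi recently proved a lower bound of $(\frac14-o(1))\log\Dp(f)$
bits, where $\Dp$ is deterministic simultaneous-message complexity. For
$n$-bit inputs, that bound is at most logarithmic in $n$.

We prove that almost every function needs $n-O(1)$ bits, and that every
function needs $\frac12\log\Dp(f)-O(1)$ bits. The second bound is optimal up
to the additive constant, as we show with a new protocol for non-equality.
We also characterize the shared-randomness cost of every function: up to
constant factors and an arbitrarily small change in the errors, it is the
maximum of $\log\Dp(f)$ and the communication cost of CDS.

For one-sided-perfect $f$-routing, we double the coefficient in the rank
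bound of Asadi, Culf, and May and show that the new coefficient is optimal:
equality costs $n/2+O(1)$ ebits, and no fewer than $n/2$. For inner product,
we raise the lower bound from $n/8-1/4$ to $n/2-2$ and give a protocol with
$n+1$ ebits.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

\paragraph*{NLQC and $f$-routing.}
Non-local quantum computation (NLQC) replaces an interaction between two
systems by shared entanglement and one simultaneous exchange of messages.
In the instance called $f$-routing~\cite{KMS11,BFSS13}, Alice has a string
$x$ and a qubit, and Bob has a string $y$. The qubit must end up with Alice
if $f(x,y)=0$ and with Bob if $f(x,y)=1$. Attackers of a standard position
verification scheme must solve this task, so lower bounds on its entanglement
cost are security guarantees. With very long messages, $2n+2$ EPR pairs
suffice for every function of two $n$-bit strings~\cite{Bog26b}. Linear lower
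bounds are known if one of the two input classes must be routed without
error~\cite{ACM25,HM26}.

\paragraph*{Conditional disclosure of secrets (CDS).}
CDS~\cite{GIKM00} is the classical counterpart of this task~\cite{ABM24}.
Alice has $x$ and a secret bit, Bob has $y$, and they share randomness. Each
sends one message to a referee who knows $x$ and $y$. The messages must reveal
the secret when $f(x,y)=1$ and hide it when $f(x,y)=0$. The protocol is
\emph{robust} if both requirements may fail by a constant amount. To mirror
the entanglement question, one charges only for the shared randomness.

Hasegawa and Mataraarachchi~\cite{HM26} proved that a robust protocol whose
shared randomness takes $q$ values satisfies
\begin{equation}\label{eq:old}
  \Dp(f)=O\bigl(q^4\log^2(2q)\bigr),
\end{equation}
where $\Dp$ is deterministic communication complexity in the simultaneous
message passing (SMP) model. Since $\Dp(f)\le 2n$, this cannot certify more
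than about $\frac14\log n$ shared bits.

\subsection{Our results}

\paragraph*{Robust lower bounds for CDS.}
Fix a correctness error $\eps$ and a privacy error $\delta$ with
$2\eps+\delta<1$. Write $\rCDS(f)$ for the least possible $\log q$, and
$\Rp(f)$ for private-coin SMP complexity.

\begin{theorem}[Informal version of Theorem~\ref{thm:main} and
Proposition~\ref{prop:neq}]\label{thm:i1}
Almost every function of two $n$-bit strings has $\rCDS(f)\ge n-O(1)$.
Every nonconstant function has
\[
  \rCDS(f)\ \ge\ \log\Rp(f)-O(1)\ \ge\ \tfrac12\log\Dp(f)-O(1).
\]
For each $\eps>0$, non-equality attains both inequalities up to $O(1)$.
\end{theorem}

So the right-hand side of~\eqref{eq:old} can be replaced by $O(q^2)$, and by
nothing smaller. The proof also applies when the parties share entanglement
and send classical messages. Almost every function then needs $n/2-O(1)$
ebits.

Our second result identifies the only other reason why shared randomness can
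be necessary. Let $\cCDS(f)$ be the communication cost of robust CDS when
shared randomness is free.

\begin{theorem}[Informal version of Theorem~\ref{thm:char}]\label{thm:i2}
Up to an arbitrarily small change in the errors,
\[
  \rCDS(f)=\Theta\bigl(\max\{\cCDS(f),\ \log\Dp(f)\}\bigr).
\]
\end{theorem}

Lower bounds on communication therefore transfer to shared randomness.
Combined with the recent Arthur--Merlin lower bound of Kominers and
Thaler~\cite{KT26}, this gives $\Omega(\sqrt n)$ shared bits for inner
product (Corollary~\ref{cor:ip}). A bound of the form $n^{\Omega(1)}$ was
posed as an open question in~\cite{HM26}. No other statement below depends
on~\cite{KT26}.

\paragraph*{Lower bounds for one-sided-perfect $f$-routing.}
Let $\FR_0(f)$ be the entanglement cost of routing that is exact on
$0$-inputs. Let $\nrank(f)$ be the nondeterministic rank, and let $\|S_f\|$
be the spectral norm of the matrix $S_f=2f-1$.

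\begin{theorem}[Informal version of Theorem~\ref{thm:routing}]\label{thm:i3}
\[
  \FR_0(f)\ \ge\ \max\Bigl\{\tfrac12\log\nrank(f),\
  \log\frac{\sqrt{|f^{-1}(1)|}}{\|S_f\|}-1\Bigr\}.
\]
\end{theorem}

The first term has coefficient $\frac14$ in~\cite{ACM25}, and $\frac12$ is
optimal. The table compares our bounds with earlier ones.

\begin{center}
\begin{tabular}{lll}
\toprule
Cost & Earlier bounds & This paper\\
\midrule
$\rCDS$, almost all $f$ & $\Omega(\log n)$ \cite{HM26} & $\ge n-O(1)$\\
$\rCDS$, non-equality & $\ge(\frac14-o(1))\log n$ \cite{HM26}
  & $\frac12\log n\pm O(1)$\\
$\FR_0$, equality & $\ge n/4$ \cite{ACM25}
  & $n/2$ to $\lceil n/2\rceil+2$\\
$\FR_0$, inner product & $n/8-1/4$ to $2n+2$ \cite{HM26,Bog26b}
  & $n/2-2$ to $n+1$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Proof overview}

\paragraph*{Robust CDS lower bound.}
We start from an observation of~\cite{HM26}. The distance between the
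transcripts for the two secrets is an average of quantities
$\sum_a|\langle z_a,u\rangle|$. Here Alice knows the vectors
$z_a\in\mathbb R^q$, and Bob can sample $u$, the posterior of the shared
randomness given his message.

In~\cite{HM26}, this sum is approximated for all $u$ at once. We estimate it
only at Bob's point. Alice forms the single vector $\xi=\sum_aC_az_a$ with
independent Cauchy coefficients. Then $\langle\xi,u\rangle$ is a Cauchy
variable whose scale is exactly the sum we want. Both $\xi$ and $u$ can be
rounded to $O(q)$ bits, which gives an SMP protocol for $f$. Its referee does
not depend on $f$, so the functions with small $q$ can be counted.

For Theorem~\ref{thm:i2}, each party keeps a random sample of its possible
messages. The sample must work for all inputs of the other party.
Theorem~\ref{thm:i1} limits these to $2^{O(q^2)}$ inequivalent ones, so a
sample of size $O(q^4)$ is enough.

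\paragraph*{Lower bound for $f$-routing.}
A resource of Schmidt rank $d$ makes the dependence of Bob's state on the
qubit a sum of $d^2$ product operators. Generic linear functionals turn this
into a nondeterministic matrix of rank at most $d^2$. For the spectral bound,
we write a weighted norm of the same operator as $\tr(\Gamma_x\Gamma'_y)$,
where data processing forces $0\preceq\Gamma_x,\Gamma'_y\preceq I$. We
balance the two families by a change of basis and then use the spectral norm
of $S_f$.

\subsection{Related work}

\paragraph*{Conditional disclosure of secrets.}
Gay, Kerenidis, and Wee~\cite{GKW15} bounded the communication of robust CDS
by the logarithm of one-way randomized complexity. Applebaum and
Vasudevan~\cite{AV21} simulated CDS by Arthur--Merlin protocols, and showed
how to reduce the randomness of a protocol with short messages. The second
inequality of Theorem~\ref{thm:char} is their argument, which follows
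Newman~\cite{New91}. Those results start from a bound on communication, which
we do not assume. The best upper bound that we know for all functions is
$2^{O(\log^2n)}$~\cite{PSM26}, or polynomial if messages may be
quantum~\cite{May26}.

Cauchy sketches are due to Indyk~\cite{Ind06}, and cosine estimators for them
to Kane, Nelson, and Woodruff~\cite{KNW10}. Our message sampling follows
Schechtman's empirical method~\cite{Sch87}.

\paragraph*{$f$-routing.}
With errors on both input classes, Bogner~\cite{Bog26a} proved a logarithmic
entanglement lower bound for inner product. We borrow from that work the idea
of comparing Bob's state with a product state. Bluhm, Christandl, and
Speelman~\cite{BCS22} used counting to prove a linear bound for random
functions. Their measure includes quantum messages and local memory.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the models. Section~\ref{sec:cds} treats CDS,
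Section~\ref{sec:routing} treats $f$-routing, and Section~\ref{sec:end} lists
what remains open. The upper bounds are in the appendices.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary. Input sets and message alphabets are finite, and
Hilbert spaces are finite-dimensional. Hidden constants may depend on the
error parameters $\eps,\delta,\eta$ and on nothing else, unless we say that
they are absolute. The functions $\EQ_n$, $\NEQ_n$ and $\IP_n$ are equality,
its negation, and inner product modulo $2$ on $n$-bit strings.

\subsection{Tools from probability theory}

We use Hoeffding's inequality: the average of $M$ independent variables in
$[0,B]$ differs from its mean by more than $t$ with probability at most
$2e^{-2Mt^2/B^2}$. We also use the following standard properties of the
Cauchy distribution.

\begin{fact}\label{fact:cauchy}
Let $C,C_1,C_2,\dots$ be independent standard Cauchy variables. A finite sum
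$\sum_ac_aC_a$ has the same distribution as $(\sum_a|c_a|)\,C$. Moreover,
$\E\cos(tC)=e^{-|t|}$ and $\E\log(1+|C|)<\infty$.
\end{fact}

\subsection{Communication complexity}

In an SMP protocol, Alice and Bob each send a message to a referee who knows
neither input. The total length needed is $\Dp(f)$ for deterministic
protocols, and $\Rp(f)$ for private-coin protocols with error $1/3$. If $f$
has $N_{\rm row}$ distinct rows and $N_{\rm col}$ distinct columns, then
$\Dp(f)=\lceil\log N_{\rm row}\rceil+\lceil\log N_{\rm col}\rceil$.

\begin{fact}[Babai and Kimmel~\cite{BK97}]\label{fact:bk}
For every total function $f$, $\Dp(f)=O(\Rp(f)^2)$.
\end{fact}

An Arthur--Merlin protocol of cost $c$ is a random union of at most $2^c$
rectangles. It must contain each $1$-input with probability at least $2/3$,
and each $0$-input with probability at most $1/3$. The least cost is
$\AM(f)$.

Finally, $\nrank(f)$ is the least rank of a complex matrix whose nonzero
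entries are exactly the $1$-inputs of $f$.

\subsection{Conditional disclosure of secrets (CDS)}

We use the model of~\cite{HM26}.

\begin{definition}
The \emph{encoders} of a CDS protocol are a distribution $\pi$ on
$[q]=\{1,\dots,q\}$, distributions $P^x_{s,r}$ on an alphabet
$\mathcal M_A$, and distributions $Q^y_r$ on an alphabet $\mathcal M_B$.
On inputs $(x,y)$ and secret $s\in\{0,1\}$, the transcript has distribution
\[
  T^{x,y}_s(a,b)=\sum_{r}\pi_r\,P^x_{s,r}(a)\,Q^y_r(b).
\]
The encoders form an \emph{$(\eps,\delta)$-protocol} for $f$ if the following
hold for both values of $s$.
\begin{itemize}
\item On each $1$-input, some decoder, which may depend on $(x,y)$, outputs
  $s$ with probability at least $1-\eps$.
\item On each $0$-input, $T^{x,y}_s$ is within $\ell_1$ distance $\delta$ of
  some distribution that does not depend on $s$.
\end{itemize}
Over all such protocols, $\rCDS_{\eps,\delta}(f)$ is the minimum of $\log q$
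and $\cCDS_{\eps,\delta}(f)$ is the minimum of
$\log(|\mathcal M_A||\mathcal M_B|)$.
\end{definition}

Throughout, $\gamma:=1-2\eps-\delta$ is positive.

In an \emph{entangled} protocol, the parties share a pure state of Schmidt
rank $d$ in place of $r$. Alice measures her share depending on $(x,s)$, Bob
measures his depending on $y$, and the outcomes are their messages.
Correctness and privacy are defined as above.

\subsection{$f$-routing}

Alice's qubit $Q$ starts in a Bell state with an inaccessible reference
$\overline Q$. The parties share a pure state $\psi$ of Schmidt rank $d$.
They apply local channels depending on $x$ and on $y$, respectively, and
simultaneously exchange part of the output. Then Alice decodes if $f(x,y)=0$,
and Bob decodes if $f(x,y)=1$. Decoders may depend on both inputs.

The error is $1-\langle\Psi|\omega|\Psi\rangle^{1/2}$, where $\Psi$ is the
Bell state and $\omega$ is the state of $\overline Q$ and the decoded qubit.
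As in~\cite{ACM25,HM26}, $\FR_b(f)$ is the least $\log d$ for which the error
is $0$ on $b$-inputs and at most $0.05$ on the others. If the error must be
$0$ everywhere, the least $\log d$ is $\pFR(f)$.

For matrices, $\|\cdot\|_p$ is the Schatten norm, and inverses are taken on
the support. We need data processing for the quantum $\chi^2$-divergence.

\begin{fact}[\cite{Pet96,TKR10}]\label{fact:dp}
Let $\mathcal N$ be a channel and $\tau$ a full-rank input state. For every
matrix $E$,
\[
  \bigl\|\mathcal N(\tau)^{-1/4}\,\mathcal N(\tau^{1/4}E\tau^{1/4})\,
  \mathcal N(\tau)^{-1/4}\bigr\|_2\le\|E\|_2 .
\]
\end{fact}

This is usually stated for Hermitian $E$. The general case follows by
treating the Hermitian and anti-Hermitian parts separately.

\section{Lower bound for shared randomness in robust CDS}\label{sec:cds}

We first express the distance between transcripts in a form that can be
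sketched. We then construct the sketch and derive the lower bounds. The last
two subsections relate randomness to communication.

\subsection{Distance between transcript distributions}

The \emph{distance function} of a family of encoders is
\[
  V(x,y):=\tfrac12\bigl\|T^{x,y}_0-T^{x,y}_1\bigr\|_1 .
\]

\begin{lemma}\label{lem:gap}
An $(\eps,\delta)$-protocol has $V\le\delta$ on $0$-inputs and
$V\ge1-2\eps$ on $1$-inputs. Conversely, encoders satisfying these
inequalities give an $(\eps,\delta)$-protocol with the same shared randomness
and one more bit in Alice's message.
\end{lemma}

\begin{proof}
The first statement, also used in~\cite{HM26}, follows from the triangle
inequality and from the fact that the best decoder for a uniform secret errs
with probability $(1-V)/2$.

For the converse, Alice draws a private uniform bit $z$, encodes $s\oplus z$,
and appends $z$. This leaves $V$ unchanged, and the best decoder now errs
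with probability $(1-V)/2$ for each secret. Each of the two transcript
distributions is at $\ell_1$ distance $V$ from their average.
\end{proof}

\begin{definition}
A norm $\|\cdot\|$ on $\mathbb R^m$ is \emph{admissible} if
$\|u\|_2\le\|u\|$ for all $u$, and $\|e_i\|\le2$ for each standard basis
vector $e_i$. A function $V$ is \emph{represented over} this norm if there
are finite families of vectors $(z^x_a)_a$, and finitely supported
distributions $\mu_y$ on the unit ball, such that
\[
  \phi_x(u):=\sum_a|\langle z^x_a,u\rangle|\le\|u\|\quad\text{for all }u,
  \qquad
  V(x,y)=\E_{u\sim\mu_y}\,\phi_x(u).
\]
\end{definition}

Part (a) of the next lemma is the posterior representation of~\cite{HM26}.

\begin{lemma}\label{lem:rep}
\begin{enumerate}
\item[(a)] If the shared randomness takes at most $q$ values, then $V$ is
  represented over the $\ell_1$ norm on $\mathbb R^q$.
\item[(b)] For an entangled protocol of Schmidt rank at most $d$, $V$ is
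  represented over the trace norm on Hermitian $d\times d$ matrices, viewed
  as $\mathbb R^{d^2}$.
\end{enumerate}
Both norms are admissible.
\end{lemma}

\begin{proof}
(a) Put $z^x_a(r)=\frac12(P^x_{0,r}(a)-P^x_{1,r}(a))$. Since
$\sum_a|z^x_a(r)|\le1$, we have $\phi_x(u)\le\|u\|_1$. Let
$\nu(b)=\sum_r\pi_rQ^y_r(b)$ be the probability that Bob sends $b$. When
$\nu(b)>0$, let $u_b(r)=\pi_rQ^y_r(b)/\nu(b)$, so that $\|u_b\|_1=1$. Then
\[
  V(x,y)=\sum_{a,b}\Bigl|\sum_r z^x_a(r)\,\pi_rQ^y_r(b)\Bigr|
        =\sum_b\nu(b)\,\phi_x(u_b).
\]

(b) Let $(M^x_{s,a})_a$ be Alice's measurement on $\mathbb C^d$, and put
$z^x_a=\frac12(M^x_{0,a}-M^x_{1,a})$. Measurements do not increase the trace
norm, so $\phi_x(u)\le\|u\|_1$ with the Hilbert--Schmidt inner product. Let
$u_b$ be Alice's state conditioned on Bob's outcome $b$. Then again
$V(x,y)=\sum_b\nu(b)\phi_x(u_b)$.

The $\ell_1$ norm is clearly admissible. For the trace norm, use the
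orthonormal basis formed by $|j\rangle\langle j|$,
$(|j\rangle\langle k|+|k\rangle\langle j|)/\sqrt2$ and
$i(|j\rangle\langle k|-|k\rangle\langle j|)/\sqrt2$, where $j<k$ in the last
two. Each element has trace norm at most $\sqrt2$.
\end{proof}

\subsection{Sketching the distance function}

\begin{lemma}\label{lem:sketch}
Fix an admissible norm on $\mathbb R^m$ and $0<\eta\le1$. There are an
integer $L=O(m\,\eta^{-3}\log(2/\eta))$, with an absolute hidden constant,
and a function $g:\{0,1\}^L\times\{0,1\}^L\to\mathbb R$ with the following
property. For every $V$ represented over this norm, there are distributions
$p_x$ and $p'_y$ on $\{0,1\}^L$ such that, for all $x$ and $y$,
\[
  \Pr_{\alpha\sim p_x,\ \beta\sim p'_y}
  \bigl[\,|g(\alpha,\beta)-V(x,y)|>3\eta\,\bigr]\le\tfrac1{50}.
\]
Here $\alpha$ and $\beta$ are independent.
\end{lemma}

The function $g$ is chosen before $V$. This is what will allow us to count.

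\begin{proof}
Fix an $\eta$-net $\mathcal U$ inside the unit ball of the norm. By the usual
volume argument, we may take $|\mathcal U|\le(3/\eta)^m$. One round of the
sketch is as follows.
\begin{itemize}
\item Alice draws independent standard Cauchy variables $C_a$ and forms
  $\xi=\sum_aC_az^x_a$. She rounds each coordinate at random to one of the
  two adjacent multiples of $\eta$, independently and without bias. Call the
  result $\tilde\xi$.
\item Bob draws $u\sim\mu_y$ and replaces it by a nearest point
  $\tilde u\in\mathcal U$.
\item The referee computes
  $W=\bigl(1-\cos(\eta\langle\tilde\xi,\tilde u\rangle)\bigr)/\eta$.
\end{itemize}

\emph{Bias.} Condition on $u$. By Fact~\ref{fact:cauchy},
$\langle\xi,\tilde u\rangle$ is distributed as $\phi_x(\tilde u)\,C$. Since
$0\le\phi_x(\tilde u)\le1$,
\[
  \E\,\frac{1-\cos(\eta\langle\xi,\tilde u\rangle)}{\eta}
  =\frac{1-e^{-\eta\phi_x(\tilde u)}}{\eta}
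  \in\bigl[\phi_x(\tilde u)-\tfrac\eta2,\ \phi_x(\tilde u)\bigr].
\]
Given $\xi$, the rounding errors are independent and centered, with variance
at most $\eta^2/4$. Hence
\[
  \E\,|\langle\tilde\xi-\xi,\tilde u\rangle|
  \le\tfrac\eta2\|\tilde u\|_2\le\tfrac\eta2 .
\]
The cosine is $1$-Lipschitz, so rounding changes the mean by at most
$\eta/2$. Finally, $\phi_x$ is a seminorm bounded by $\|\cdot\|$, so
$|\phi_x(\tilde u)-\phi_x(u)|\le\eta$. Averaging over $u$ gives
$|\E W-V(x,y)|\le2\eta$.

\emph{Concentration.} We have $0\le W\le2/\eta$ and $\E W\le3$, so
$\E W^2\le6/\eta$. Run $k=\lceil600/\eta^3\rceil$ independent rounds, and let
$g$ be the average of the values $W$. By Chebyshev's inequality, the average
is within $\eta$ of $\E W$ except with probability $1/100$.

\emph{Length.} Bob needs $k\lceil m\log(3/\eta)\rceil$ bits. Alice writes the
integers $\tilde\xi_i/\eta$ in a prefix-free code that spends
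$O(\log(2+|j|))$ bits on the integer $j$. The coordinate $\xi_i$ is
distributed as $\phi_x(e_i)\,C$, and $\phi_x(e_i)\le2$. By
Fact~\ref{fact:cauchy}, the expected length per coordinate is
\[
  O\bigl(\E\log(3+2|C|/\eta)\bigr)=O(\log(2/\eta)).
\]
By Markov's inequality, her whole message fits in $O(km\log(2/\eta))$ bits
except with probability $1/100$. If it does not fit, she sends a fixed
string. Pad both messages to a common length $L$.
\end{proof}

\subsection{Lower bound for shared randomness}

\begin{theorem}\label{thm:main}
Let $2\eps+\delta<1$.
\begin{enumerate}
\item[(a)] If $f$ has an $(\eps,\delta)$-protocol whose shared randomness
  takes $q$ values, then
  \[
    \Rp(f)=O(q)\qquad\text{and}\qquad\Dp(f)=O(q^2).
  \]
\item[(b)] All but a $2^{-4^n/2}$ fraction of the functions
  $f:\{0,1\}^n\times\{0,1\}^n\to\{0,1\}$ satisfy
  \[
    \rCDS_{\eps,\delta}(f)\ge n-O(1).
  \]
\item[(c)] For entangled protocols of Schmidt rank $d$, part (a) holds with
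  $d^2$ in place of $q$. All but a $2^{-4^n/2}$ fraction of the functions
  require $\log d\ge n/2-O(1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Apply Lemmas~\ref{lem:rep} and~\ref{lem:sketch} with $\eta=\gamma/8$, so
that $L=O(q)$. The referee outputs $1$ if $g(\alpha,\beta)>\delta+\gamma/2$.
By Lemma~\ref{lem:gap}, $V\le\delta$ on $0$-inputs and $V\ge\delta+\gamma$ on
$1$-inputs. Since $3\eta<\gamma/2$, the output is $f(x,y)$ with probability
at least $49/50$. Thus $\Rp(f)=O(q)$, and Fact~\ref{fact:bk} gives the second
bound.

(b) Let $q_0=\lfloor c\,2^n\rfloor$, where $c=c(\gamma)>0$ is small enough
that $L\le2^n/8$ in dimension $q_0$. If $q_0=0$, there is nothing to prove.
Otherwise the single referee from (a) serves every $f$ that has a protocol
with $q\le q_0$.

Take such an $f$. Draw one message $\alpha_x\sim p_x$ for each $x$ and one
message $\beta_y\sim p'_y$ for each $y$, all independently. For some outcome,
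the referee's output on $(\alpha_x,\beta_y)$ differs from $f(x,y)$ on at most
$4^n/50$ pairs. So $f$ is determined by $2\cdot2^n$ messages and a set of at
most $4^n/50$ errors.

There are at most $2^{2L\cdot2^n}\le2^{4^n/4}$ choices of messages. The
binary entropy of $1/50$ is less than $1/4$, so there are at most $2^{4^n/4}$
error sets. Hence at most $2^{4^n/2}$ of the $2^{4^n}$ functions have a
protocol with $q\le q_0$.

(c) Repeat both arguments using Lemma~\ref{lem:rep}(b).
\end{proof}

Since $\Dp(\NEQ_n)=2n$, non-equality needs $q=\Omega(\sqrt n)$.
Proposition~\ref{prop:neq} matches this for every $\eps>0$, even with perfect
privacy. Hence both bounds in (a) are optimal.

\subsection{Shared randomness and communication}

In this subsection and the next, we keep one representative of each distinct
row and each distinct column of $f$. A protocol for the representatives
extends to all inputs at no cost, because the referee knows $x$ and $y$. We
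may therefore assume
\begin{equation}\label{eq:reps}
  \log(|X||Y|)\le\Dp(f).
\end{equation}

\begin{lemma}\label{lem:compress}
Suppose that $f$ has an $(\eps,\delta)$-protocol whose shared randomness
takes $q$ values, and let $0<\eta<1$. There are encoders with the same shared
randomness and alphabets of size $O(q^4)$ whose distance function is within
$\eta$ of $V$ on every input.
\end{lemma}

\begin{proof}
We first replace Alice's encoders. Fix $x$ and define
\[
  \nu(a)=\frac1{2q}\sum_{s,r}P^x_{s,r}(a),\qquad
  w_{s,r}(a)=\frac{P^x_{s,r}(a)}{\nu(a)}\in[0,2q],
\]
the latter on the support of $\nu$. Draw $a_1,\dots,a_M$ independently from
$\nu$. For $j\in[M]$, put $\hat P_{s,r}(j)=w_{s,r}(a_j)/M$.

The total mass of $\hat P_{s,r}$ is an average of $M$ independent variables
in $[0,2q]$ with mean $1$. Substituting $\hat P$ for $P^x$ in the formula for
$V(x,y)$ gives the average over $j$ of
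\[
  \frac12\sum_b\Bigl|\sum_r\pi_r
  \bigl(w_{0,r}(a_j)-w_{1,r}(a_j)\bigr)Q^y_r(b)\Bigr| .
\]
These variables are independent, lie in $[0,q]$, and have mean $V(x,y)$.

Take $M=O(q^2\eta^{-2}\log(2q+|X|+|Y|))$. By Hoeffding's inequality and a
union bound, some sample puts all $2q+|Y|$ averages within $\eta/4$ of their
means. Normalizing each $\hat P_{s,r}$ moves it by at most $\eta/4$ in
$\ell_1$, which changes the distance function by at most $\eta/4$. Doing this
for every $x$ gives new encoders for Alice, with total change at most
$\eta/2$.

Now fix $y$, and repeat the argument with $\nu(b)=\frac1q\sum_rQ^y_r(b)$ and
$w_r(b)=Q^y_r(b)/\nu(b)\in[0,q]$. In terms of Alice's new encoders, the
variables are
\[
  \frac12\sum_a\Bigl|\sum_r\pi_r
  \bigl(P^x_{0,r}(a)-P^x_{1,r}(a)\bigr)w_r(b_j)\Bigr|\in[0,q].
\]
There are $q+|X|$ averages to control, and the distance function again
changes by at most $\eta/2$.

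Finally, \eqref{eq:reps} and Theorem~\ref{thm:main}(a) give
$\log(|X||Y|)=O(q^2)$. Therefore $M=O(q^4)$.
\end{proof}

\begin{theorem}\label{thm:char}
Let $2\eps+\delta<1$ and $0<\eta<1$. For every nonconstant $f$,
\begin{align*}
  \max\bigl\{\cCDS_{\eps+\eta,\delta+\eta}(f),\ \log\Dp(f)\bigr\}
    &\le8\,\rCDS_{\eps,\delta}(f)+O(1),\\
  \rCDS_{\eps+\eta,\delta+\eta}(f)
    &\le\max\bigl\{\cCDS_{\eps,\delta}(f),\ \log\Dp(f)\bigr\}+O(1).
\end{align*}
\end{theorem}

\begin{proof}
The first inequality follows from Lemmas~\ref{lem:compress}
and~\ref{lem:gap} and Theorem~\ref{thm:main}(a).

For the second, take a protocol with $2^t$ possible transcripts. Draw
$r_1,\dots,r_M$ independently from $\pi$, and let the parties share a uniform
index into this list. Apply Hoeffding's inequality to each input pair, each
secret, and each of the $2^{2^t}$ sets of transcripts. By~\eqref{eq:reps},
some list of length $M=O((2^t+\Dp(f))/\eta^2)$ changes the probability of
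every such set by at most $\eta/2$. Each transcript distribution then moves
by at most $\eta$ in $\ell_1$, so both errors grow by at most $\eta$.
\end{proof}

\subsection{The inner-product function}

The simulation of CDS by Arthur--Merlin protocols is due to~\cite{AV21}. We
give a version that has constant-factor overhead for every $\gamma>0$. It is
a set-size argument in the style of Goldwasser and Sipser~\cite{GS86}.

\begin{lemma}\label{lem:am}
If $2\eps+\delta<1$, then $\AM(f)=O(1+\rCDS_{\eps,\delta}(f))$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:compress} with $\eta=\gamma/4$. The set $\mathcal T$ of
transcripts now has size $O(q^8)$. We have $V\le\delta+\gamma/4$ on
$0$-inputs and $V\ge\delta+3\gamma/4$ on $1$-inputs. The protocol will
estimate
\[
  1+V(x,y)=\sum_{t\in\mathcal T}\max_s T^{x,y}_s(t).
\]

A \emph{trial} for a transcript $t=(a,b)$ and a secret $s$ consists of
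$r\sim\pi$ and independent uniform $\alpha,\beta\in[0,1]$. It succeeds if
$\alpha<P^x_{s,r}(a)$ and $\beta<Q^y_r(b)$. For a fixed trial, the inputs on
which it succeeds form a rectangle. The success probability is
$p_s=T^{x,y}_s(t)$.

Fix integers $k\ge3$ and $\ell_0\ge1$. A \emph{probe} picks $t\in\mathcal T$
uniformly and an integer $\ell\in\{2,\dots,\ell_0+1\}$ with
$\Pr[\ell\ge j]=1/(j-1)$ for $2\le j\le\ell_0+1$. It runs $\ell$ trials for
each $s$, and \emph{fires} if at least $k$ of them succeed for some $s$.

To compute the firing probability, extend both sequences of trials
indefinitely. Let $N_s$ be the position of the $k$th success, and let
$\hat p_s=(k-1)/(N_s-1)$, with $\hat p_s=0$ if $p_s=0$. The negative binomial
distribution satisfies
\[
  \E\,\frac{k-1}{N_s-1}=p_s,\qquad
  \E\,\frac{(k-1)(k-2)}{(N_s-1)(N_s-2)}=p_s^2 .
\]
Hence $\hat p_s$ has variance at most $p_s^2/(k-2)$, and
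$\E|\hat p_s-p_s|\le p_s/\sqrt{k-2}$. Given $t$ and the trials, the probe
fires exactly when $\ell\ge\min_sN_s$. So $k-1$ times its conditional firing
probability is within $(k-1)/\ell_0$ of $\max_s\hat p_s$. Summing over $t$,
\[
  \Bigl|(k-1)|\mathcal T|\Pr[\text{fires}]-(1+V)\Bigr|
  \le\frac2{\sqrt{k-2}}+\frac{(k-1)|\mathcal T|}{\ell_0}.
\]
Choose $k=O(1)$ and $\ell_0=O(|\mathcal T|)$ so that this is at most
$\gamma/8$.

Let $\Lambda=\lceil576/\gamma^2\rceil$. Run $\Lambda(k-1)|\mathcal T|$
independent probes, and accept if at least $\Lambda(1+\delta+\gamma/2)$ of
them fire. The number that fire has variance at most $3\Lambda$, and its mean
is on the correct side of the threshold by at least $\Lambda\gamma/8$. By
Chebyshev's inequality, the error is at most $1/3$.

Once the random choices are fixed, acceptance is witnessed by a list of
$O(1)$ successful trials. There are $(2q)^{O(1)}$ such lists, and each is
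valid on a rectangle.
\end{proof}

Kominers and Thaler~\cite[Theorem~1.4]{KT26} proved that
$\AM(\IP_n)=\Omega(\sqrt n)$. We take this statement from the account
in~\cite{Wun26}.

\begin{corollary}\label{cor:ip}
If $2\eps+\delta<1$, then $\rCDS_{\eps,\delta}(\IP_n)=\Omega(\sqrt n)$.
\end{corollary}

\section{Lower bound for $f$-routing}\label{sec:routing}

Fix a protocol that is exact on $0$-inputs and has error at most $0.05$ on
$1$-inputs. Bob ends up with Alice's message and the register that he kept.
Let $\mathcal E^x$ be the channel from $Q$ and Alice's share to the former,
and let $\mathcal F^y$ be the channel from Bob's share to the latter. Let
$\rho_s$ be Bob's final state when $Q$ starts in $|s\rangle$, and put
$\Delta_{x,y}=\frac12(\rho_0-\rho_1)$.

Write the resource as $\sum_{i=1}^d\sqrt{\lambda_i}\,|ii\rangle$ with all
$\lambda_i>0$, and let $\sigma=\operatorname{diag}(\lambda_i)$. For
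$e=(i,j)$, put $E_e=|i\rangle\langle j|$ and
$\hat E_e=\sigma^{1/4}E_e\sigma^{1/4}$. The density matrix of the resource is
$\sum_e\hat E_e\otimes\hat E_e$. With $\mathsf Z$ the Pauli operator on $Q$,
\begin{equation}\label{eq:delta}
  \Delta_{x,y}=\sum_{e\in[d]^2}
  \mathcal E^x\bigl(\tfrac12\mathsf Z\otimes\hat E_e\bigr)\otimes
  \mathcal F^y(\hat E_e).
\end{equation}

\begin{lemma}\label{lem:rgap}
On $0$-inputs, $\Delta_{x,y}=0$. On $1$-inputs, $\|\Delta_{x,y}\|_1\ge0.8$.
\end{lemma}

\begin{proof}
Measuring $\overline Q$ in the computational basis prepares $Q$ in a uniformly
random state $|s\rangle$. On a $0$-input, $\overline Q$ forms a pure state
with Alice's output. It is then uncorrelated with Bob's registers, so
$\rho_0=\rho_1$.

On a $1$-input, $\overline Q$ and Bob's output have overlap at least
$0.95^2>0.9$ with the Bell state. By measuring his output, Bob guesses $s$
with probability at least $0.9$. Hence
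$\frac12\|\rho_0-\rho_1\|_1\ge0.8$.
\end{proof}

\begin{lemma}\label{lem:gram}
There are $d^2\times d^2$ matrices $0\preceq\Gamma_x,\Gamma'_y\preceq I$ such
that $G_{x,y}:=\tr(\Gamma_x\Gamma'_y)$ vanishes on $0$-inputs and is at least
$0.64$ on $1$-inputs.
\end{lemma}

\begin{proof}
Let $\alpha=\mathcal E^x(\frac12I\otimes\sigma)$ and
$\beta=\mathcal F^y(\sigma)$. Define
\[
  A_e=\alpha^{-1/4}\,\mathcal E^x\bigl(\tfrac12\mathsf Z\otimes\hat E_e\bigr)\,
      \alpha^{-1/4},\qquad
  B_e=\beta^{-1/4}\,\mathcal F^y(\hat E_e)\,\beta^{-1/4}.
\]
By Fact~\ref{fact:dp} with $\tau=\sigma$, the linear map $E_e\mapsto B_e$ is
a contraction in Hilbert--Schmidt norm. The same holds for $E_e\mapsto A_e$:
apply the fact with $\tau=\frac12I\otimes\sigma$ to matrices of the form
$2^{-1/2}\mathsf Z\otimes E$, which have norm $\|E\|_2$.

The $E_e$ are orthonormal, so the Gram matrices of $(A_e)$ and $(B_e)$ lie
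between $0$ and $I$. Let $\Gamma_x$ be the first Gram matrix, and let
$\Gamma'_y$ be the transpose of the second. For $K=\sum_eA_e\otimes B_e$, we
then have $\|K\|_2^2=\tr(\Gamma_x\Gamma'_y)$.

Let $\Omega=\alpha\otimes\beta$. Because $\sigma$ has full rank,
$\Delta_{x,y}$ is supported within the support of $\Omega$.
By~\eqref{eq:delta},
\[
  K=\Omega^{-1/4}\Delta_{x,y}\Omega^{-1/4},\qquad
  \Delta_{x,y}=\Omega^{1/4}K\,\Omega^{1/4}.
\]
So $K=0$ on $0$-inputs. On $1$-inputs, H\"older's inequality gives
\[
  0.8\le\|\Delta_{x,y}\|_1\le\|\Omega^{1/4}\|_4^2\,\|K\|_2=\|K\|_2 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:routing}
Let $f$ be nonconstant. A routing protocol of Schmidt rank $d$ that is exact
on $0$-inputs and has error at most $0.05$ on $1$-inputs satisfies
\[
  d^2\ge\nrank(f)\qquad\text{and}\qquad
  d\ge\frac{0.8\sqrt{|f^{-1}(1)|}}{\|S_f\|}.
\]
If the protocol is instead exact on $1$-inputs, with error at most $0.05$ on
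$0$-inputs, the same bounds hold with $1-f$ in place of $f$.
\end{theorem}

\begin{proof}
Choose a linear functional $\ell_x$ on the first tensor factor
of~\eqref{eq:delta} for each $x$, and a linear functional $\ell'_y$ on the
second for each $y$. The matrix with entries
$(\ell_x\otimes\ell'_y)(\Delta_{x,y})$ has rank at most $d^2$ and vanishes on
$0$-inputs. On a $1$-input, the entry is a nonzero polynomial in the
coefficients of the functionals. A generic choice makes all these finitely
many entries nonzero. This proves the first bound.

For the second, let $\Sigma=\sum_{x,y}G_{x,y}$. By Lemma~\ref{lem:gram},
\[
  \Sigma\ge0.64\,|f^{-1}(1)|\qquad\text{and}\qquad
  \Sigma=\sum_{x,y}S_f(x,y)\,G_{x,y}.
\]
For $\theta>0$, put $\Gamma=\theta I+\sum_x\Gamma_x$ and
$\Gamma'=\theta I+\sum_y\Gamma'_y$. For any positive definite $T$, the number
$G_{x,y}$ is the Hilbert--Schmidt inner product of $T^{1/2}\Gamma_x$ and
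$T^{-1/2}\Gamma'_y$. Since $\Gamma_x^2\preceq\Gamma_x$ and
$(\Gamma'_y)^2\preceq\Gamma'_y$,
\[
  \Sigma\le\|S_f\|
  \Bigl(\sum_x\|T^{1/2}\Gamma_x\|_2^2\Bigr)^{1/2}
  \Bigl(\sum_y\|T^{-1/2}\Gamma'_y\|_2^2\Bigr)^{1/2}
  \le\|S_f\|\sqrt{\tr(T\Gamma)\,\tr(T^{-1}\Gamma')}.
\]
We choose $T$ as in Alberti's formula for the fidelity~\cite{Alb83}:
\[
  J=(\Gamma^{1/2}\Gamma'\,\Gamma^{1/2})^{1/2},\qquad
  T=\Gamma^{-1/2}J\,\Gamma^{-1/2}.
\]
Both traces then equal $\tr J$. As $J$ has $d^2$ rows,
$\tr J\le d\sqrt{\tr J^2}=d\sqrt{\tr(\Gamma\Gamma')}$. Letting $\theta\to0$
gives $\Sigma\le\|S_f\|\,d\sqrt\Sigma$, which proves the second bound.

For the last statement, run the argument on Alice's final registers. They
also consist of one output of each party's channel, so~\eqref{eq:delta} has
the same form.
\end{proof}

The sign rank of $S_f$ is at most $\nrank(f)^2+1$~\cite[Appendix~B]{HM26}.
Theorem~\ref{thm:routing} therefore contains the sign-rank bound
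of~\cite{HM26}.

\begin{corollary}\label{cor:routing}
For every $n\ge1$ and $b\in\{0,1\}$,
\begin{align*}
  n/2&\le\FR_0(\EQ_n)\le\pFR(\EQ_n)\le\lceil n/2\rceil+2,\\
  n/2-2&\le\FR_b(\IP_n)\le\pFR(\IP_n)\le n+1 .
\end{align*}
\end{corollary}

\begin{proof}
A diagonal matrix with nonzero diagonal has full rank, so
$\nrank(\EQ_n)=2^n$. For inner product, $\|S_f\|=2^{n/2}$, and each input
class has at least $4^n/4$ elements. Thus $d\ge0.4\cdot2^{n/2}$. The upper
bounds are Proposition~\ref{prop:rupper}.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}\label{sec:end}

We found the optimal relation between the shared randomness of robust CDS and
SMP complexity, proved a linear bound for almost all functions, and tied
shared randomness to communication. Bogner's routing protocol~\cite{Bog26b}
uses little entanglement at the price of very long messages. By
Theorem~\ref{thm:char}, classical CDS offers no comparable trade.

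We have not proved a linear robust bound for an explicit function of two
$n$-bit strings. Nor do we improve the bounds for routing with errors on both
input classes. With quantum messages, the $\ell_1$ norm in
Lemma~\ref{lem:rep} becomes a trace norm in unbounded dimension, and the
Cauchy sketch does not apply. A substitute of size polynomial in $d$ would
give a linear entanglement bound for almost all functions, by the same
counting argument.

Two constants also remain open. For routing inner product, our bounds differ
by a factor of two. For CDS for equality, we match the lower bound
$\frac12\log n-O(1)$ only when $\delta>1/2$.

\begin{thebibliography}{GIKM00}
\small
\bibitem[ABM+24]{ABM24} R.~Allerstorfer, H.~Buhrman, A.~May, F.~Speelman, and
P.~Verduyn Lunel. Relating non-local quantum computation to information
theoretic cryptography. \emph{Quantum}, 2024.
\bibitem[ACM25]{ACM25} V.~R.~Asadi, E.~Culf, and A.~May. Rank lower bounds on
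non-local quantum computation. \emph{ITCS}, 2025.
\bibitem[Alb83]{Alb83} P.~M.~Alberti. A note on the transition probability
over $C^*$-algebras. \emph{Lett. Math. Phys.}, 1983.
\bibitem[Amb96]{Amb96} A.~Ambainis. Communication complexity in a 3-computer
model. \emph{Algorithmica}, 1996.
\bibitem[AV21]{AV21} B.~Applebaum and P.~N.~Vasudevan. Placing conditional
disclosure of secrets in the communication complexity universe.
\emph{J. Cryptology}, 2021.
\bibitem[BCS22]{BCS22} A.~Bluhm, M.~Christandl, and F.~Speelman. A
single-qubit position verification protocol that is secure against
multi-qubit attacks. \emph{Nature Physics}, 2022.
\bibitem[BFSS13]{BFSS13} H.~Buhrman, S.~Fehr, C.~Schaffner, and F.~Speelman.
The garden-hose model. \emph{ITCS}, 2013.
\bibitem[BK97]{BK97} L.~Babai and P.~Kimmel. Randomized simultaneous
messages: solution of a problem of Yao in communication complexity.
\emph{CCC}, 1997.
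\bibitem[Bog26a]{Bog26a} K.~Bogner. Robust logarithmic entanglement lower
bound for $f$-routing. arXiv:2608.05775.
\bibitem[Bog26b]{Bog26b} K.~Bogner. Linear entanglement suffices for
$f$-routing. arXiv:2611.30947.
\bibitem[GIKM00]{GIKM00} Y.~Gertner, Y.~Ishai, E.~Kushilevitz, and T.~Malkin.
Protecting data privacy in private information retrieval schemes.
\emph{J. Comput. Syst. Sci.}, 2000.
\bibitem[GKW15]{GKW15} R.~Gay, I.~Kerenidis, and H.~Wee. Communication
complexity of conditional disclosure of secrets and attribute-based
encryption. \emph{CRYPTO}, 2015.
\bibitem[GS86]{GS86} S.~Goldwasser and M.~Sipser. Private coins versus public
coins in interactive proof systems. \emph{STOC}, 1986.
\bibitem[HM26]{HM26} A.~Hasegawa and R.~Mataraarachchi. New lower bounds for
CDS and $f$-routing. arXiv:2609.24291.
\bibitem[Ind06]{Ind06} P.~Indyk. Stable distributions, pseudorandom
generators, embeddings, and data stream computation. \emph{J. ACM}, 2006.
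\bibitem[KMS11]{KMS11} A.~Kent, W.~Munro, and T.~Spiller. Quantum tagging:
authenticating location via quantum information and relativistic signaling
constraints. \emph{Phys. Rev. A}, 2011.
\bibitem[KNW10]{KNW10} D.~Kane, J.~Nelson, and D.~Woodruff. On the exact
space complexity of sketching and streaming small norms. \emph{SODA}, 2010.
\bibitem[KT26]{KT26} Kominers and Thaler. Preprint, 2026, as cited
in~\cite{Wun26}.
\bibitem[May26]{May26} A.~May. Conditional disclosure of secrets with
polynomial randomness and quantum communication. arXiv:2612.12420.
\bibitem[New91]{New91} I.~Newman. Private vs.\ common random bits in
communication complexity. \emph{Inf. Process. Lett.}, 1991.
\bibitem[Pet96]{Pet96} D.~Petz. Monotone metrics on matrix spaces.
\emph{Linear Algebra Appl.}, 1996.
\bibitem[PSM26]{PSM26} Quasipolynomial-size private simultaneous messages,
improved PIR and LDC. arXiv:2612.15483.
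\bibitem[Sch87]{Sch87} G.~Schechtman. More on embedding subspaces of $L_p$ in
$\ell_r^n$. \emph{Compositio Math.}, 1987.
\bibitem[TKR+10]{TKR10} K.~Temme, M.~Kastoryano, M.~B.~Ruskai, M.~Wolf, and
F.~Verstraete. The $\chi^2$-divergence and mixing times of quantum Markov
processes. \emph{J. Math. Phys.}, 2010.
\bibitem[Wun26]{Wun26} H.~Wunderlich. Inner product is hard for randomized PP
protocols. arXiv:2612.35214.
\end{thebibliography}

\appendix

\section{Matching upper bounds for CDS}

As in the SMP protocols for equality of~\cite{Amb96,BK97}, we arrange a
codeword in a square. One cell is examined, and the shared randomness
contains only one of its two coordinates. A hidden bit decides which party
knows the whole cell.

\begin{proposition}\label{prop:neq}
For $0<\eps<1/2$, the function $\NEQ_n$ has an $(\eps,0)$-protocol with
$q=O(\sqrt n)$. For $1/2<\delta<1$, the function $\EQ_n$ has a
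$(0,\delta)$-protocol with $q=O(\sqrt n)$.
\end{proposition}

\begin{proof}
Let $\ell=\lceil1/\eps\rceil$, so that $1-2\eps<1-1/\ell$. By the
Gilbert--Varshamov bound, there is a code
$E:\{0,1\}^n\to\mathbb Z_\ell^{m\times m}$ with relative distance at least
$1-2\eps$ and $m=O(\sqrt n)$.

The parties share a uniform triple
$(c,i,\kappa)\in\{0,1\}\times[m]\times\mathbb Z_\ell$, so $q=2m\ell$. Alice
sends $(a,\alpha,s\oplus c)$ and Bob sends $(b,\beta)$, chosen as follows.
\begin{itemize}
\item If $c=0$, Alice picks $a\in[m]$ privately and uniformly, and sets
  $\alpha=\kappa+E(x)_{a,i}$. Bob sets $b=i$ and $\beta=\kappa$.
\item If $c=1$, Bob picks $b\in[m]$ privately and uniformly, and sets
  $\beta=\kappa-E(y)_{i,b}$. Alice sets $a=i$ and $\alpha=\kappa$.
\end{itemize}
The triple $(a,b,\beta)$ is uniform and independent of $(c,s)$. The
difference $\alpha-\beta$ equals $E(x)_{a,b}$ if $c=0$ and $E(y)_{a,b}$ if
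$c=1$.

If these two symbols agree, $s\oplus c$ is a uniform bit and the transcript
reveals nothing about $s$. If they differ, the transcript determines $c$ and
hence $s$. So $V(x,y)$ is the relative Hamming distance between $E(x)$ and
$E(y)$, and Lemma~\ref{lem:gap} gives the first claim.

For equality, take $\ell=2$ and a code of relative distance $1-\delta<1/2$.
Alice now adds $s$ to $\alpha$ and omits the bit $s\oplus c$. Then
$\alpha-\beta$ is $s+E(x)_{a,b}$ or $s+E(y)_{a,b}$, each with probability
$1/2$. This reveals $s$ if the symbols agree and is uniform otherwise. So
$V=1$ for $x=y$, and $V\le\delta$ for $x\ne y$.
\end{proof}

\section{Upper bounds for $f$-routing}

\begin{proposition}\label{prop:rupper}
$\pFR(\EQ_n)\le\lceil n/2\rceil+2$ and $\pFR(\IP_n)\le n+1$.
\end{proposition}

\begin{proof}
We use the purification method of~\cite{ABM24}. All measurements and random
choices are implemented by isometries. Bob ends with the registers named
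below, and every other register ends with Alice. If Bob's registers are
uncorrelated with $\overline Q$, then Alice recovers the qubit exactly by
Uhlmann's theorem. For the state $\Phi$ of $k$ EPR pairs and Hermitian
$P,P'$, we use the identity
\[
  \langle\Phi|P\otimes\overline{P'}|\Phi\rangle=2^{-k}\tr(PP').
\]

\emph{Equality.} Let $k=\lceil n/2\rceil+2$. Identify the elements
$0,1,\omega,\omega^2$ of $\mathbb F_4$ with the Pauli matrices $I,X,Z,Y$.
This assigns a $k$-qubit Pauli operator $P_w$ to each $w\in\mathbb F_4^k$.

Encode $x$ injectively as $v_x\in\mathbb F_4^{\lceil n/2\rceil}$. Put
$w_x=(1,v_x,c_x)$, where $c_x\in\{0,1\}$ makes the Hamming weight of $w_x$
odd. Then $P_{w_x}$ and $P_{\omega w_x}$ anticommute, so they are the $X$ and
$Z$ operators of a qubit subsystem $A$ of Alice's share. Bob defines a qubit
$B$ in his share from the complex conjugates of $P_{w_y}$ and
$P_{\omega w_y}$.

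If $x=y$, the identity above shows that $AB$ is a Bell pair. If $x\ne y$, the
lines $\mathbb F_4w_x$ and $\mathbb F_4w_y$ meet only at $0$. Every
nontrivial Pauli operator on $AB$ then has expectation $0$, so $AB$ is
maximally mixed.

Alice measures $QA$ in the Bell basis and sends the outcome to Bob, who keeps
$B$. If $x=y$, this teleports the qubit. Otherwise the outcome and $B$ are
uncorrelated with $\overline Q$.

\emph{Inner product.} Let $k=\lceil n/2\rceil$, pad the inputs with zeros,
and split them into $k$-bit halves $x=(x',x'')$ and $y=(y',y'')$. Let $P_x$
and $P'_y$ be Hermitian Pauli operators proportional to $X^{x'}Z^{x''}$ and
$X^{y''}Z^{y'}$. They anticommute exactly when $\IP_n(x,y)=1$.

Alice encrypts $Q$ with a quantum one-time pad and sends it to Bob. For each
of the two key bits $\kappa$, the parties use $k$ EPR pairs. Alice applies
$P_x^\kappa$ to her halves and sends them to Bob. Bob measures
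$\overline{P'_y}$ on his halves and keeps the outcome $\mu\in\{\pm1\}$. The
qubits that he receives are then in the unnormalized state
\[
  2^{-k-1}\bigl(I+\mu\,(-1)^{\kappa\,\IP_n(x,y)}P'_y\bigr).
\]
If $\IP_n(x,y)=1$, he learns $\kappa$ by measuring $P'_y$, and he can remove
the pad. If $\IP_n(x,y)=0$, this state does not depend on $\kappa$, so the
pad leaves his registers uncorrelated with $\overline Q$. The protocol uses
$2k\le n+1$ EPR pairs.
\end{proof}

\end{document}
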